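\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[Nonlinear Maxwell--Schr\"odinger: a short proof]{Nonlinear
Maxwell--Schr\"odinger system in 3D:\\ a short proof of local well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Antonelli, D'Amico and Marcati that the
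Maxwell--Schr\"odinger system with a power nonlinearity is locally well-posed in
$H^2(\R^3)\times H^{3/2}(\R^3)$. Existence, uniqueness and continuous dependence
all come from one energy identity for the linearized system, whose proof needs
only the inequalities of H\"older, Sobolev and Hardy. The same approximation
scheme yields global weak solutions of finite energy.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

This note concerns the Cauchy problem on $\R^3$
\begin{equation}\label{eq:ms}
\left\{\begin{aligned}
&i\dt u=-\tfrac12\Delta_Au+\phi u+|u|^{2(\gamma-1)}u,\\
&\Box A=\PP J(u,A),\\
&(u,A,\dt A)(0)=(u_0,A_0,A_1).
\end{aligned}\right.
\end{equation}
The unknowns are a complex wave function $u$ and a real vector potential $A$ in
the Coulomb gauge $\diver A=0$. We have set
\[
\nabla_A=\nabla-iA,\quad \Delta_A=\nabla_A\cdot\nabla_A,\quad
\Box=\dt^2-\Delta,\quad \phi=(-\Delta)^{-1}|u|^2,\quad J=\IM(\bar u\nabla_Au),
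\]
and $\PP$ is the orthogonal projection onto divergence free fields. The system
models a charged quantum fluid in its own electromagnetic field, with the power
term accounting for the pressure.

Without the power term, smooth local solutions were constructed in \cite{NT} and
global weak solutions in \cite{GNS}. Nakamura and Wada \cite{NW,NW1} lowered the
regularity and proved global well-posedness, and Bejenaru and Tataru \cite{BT}
reached the energy space. For \eqref{eq:ms} itself, Antonelli, D'Amico and
Marcati \cite[Theorem 1.1]{ADM} proved local well-posedness for $\gamma>3/2$ in
\[
X=\{(u_0,A_0,A_1)\in H^2\times H^{3/2}\times H^{1/2}:\ \diver A_0=\diver A_1=0\}.
\]
Antonelli, Marcati and Scandone \cite{AMS} extended this to all $\gamma>1$ and to
potentials in $H^\sigma$, $4/3\le\sigma<3$, and showed that the solutions are
global when $\gamma\le2$. Colin and Watanabe \cite{CW} obtained local solutions
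of high regularity by an energy method.

Following \cite{NW,NW1}, both \cite{ADM} and \cite{AMS} start from the propagator
of the time dependent magnetic Laplacian, which rests on Kato's theory of linear
evolution equations, and then run a contraction argument. The proof in \cite{ADM}
also uses Strichartz and Kato--Ponce estimates. For continuous dependence it
propagates $H^4\times H^{5/2}$ regularity and applies an approximation argument
of Bona--Smith type. Our purpose is to prove the theorem with none of these
tools. The result is known; the contribution is the proof.

\begin{thm}[Local well-posedness]\label{th:1}
Let $\gamma>1$. For every $(u_0,A_0,A_1)\in X$, problem \eqref{eq:ms} has a
unique maximal solution
\[
u\in C([0,T_{max});H^2),\qquad
A\in C([0,T_{max});H^{3/2})\cap C^1([0,T_{max});H^{1/2}),\qquad \diver A=0,
\]
where $0<T_{max}\le\infty$. Moreover:
\begin{itemize}
\item For each $T>0$ the data with $T_{max}>T$ form an open subset of $X$, and
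$(u_0,A_0,A_1)\mapsto(u,A,\dt A)$ is continuous from this set to $C([0,T];X)$.
\item If $T_{max}<\infty$, then
\begin{equation}\label{eq:blowup}
\lim_{t\uparrow T_{max}}\big(\|u(t)\|_{H^2}+\|A(t)\|_{H^{3/2}}
+\|\dt A(t)\|_{H^{1/2}}\big)=\infty,
\end{equation}
and also $\limsup_{t\uparrow T_{max}}\|u(t)\|_{H^2}=\infty$.
\end{itemize}
\end{thm}

The idea is to write \eqref{eq:ms} as an autonomous equation $\dt U=F(U)$ for
$U=(u,A,\dt A)$, and to make the energy estimates in the weaker space
$Y=L^2\times H^{1/2}\times H^{-1/2}$. There the linearization $F'(U)$ is
skew-symmetric up to a bounded operator. This controls the difference of two
solutions. It also controls $\dt U$, which solves the linearized equation, and
$\|\dt U\|_Y$ is $\|U\|_X$ up to lower order terms. Finally, the exact identity
for $\|\dt U\|_Y^2$ turns weak convergence of solutions into strong convergence.
The nonlinearity is differentiated only once, and no regularity above $X$ is
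propagated. In this last respect the argument also differs from the general
continuity criterion of \cite{ABITZ}, which needs a tame estimate in a stronger
norm.

The separate ingredients have a history. Trading two space derivatives for one
time derivative is Kato's device for the nonlinear Schr\"odinger equation
\cite{K87}. It is applied to the Maxwell--Schr\"odinger system in \cite{NW},
where the cancellation $\PP\nabla=0$ is exploited as well. The Lipschitz estimate
in $Y$ is \cite[Lemma 3.4]{ADM}, where it is one step in the proof of continuous
dependence. That an estimate of this kind also bounds the time derivative is a
basic principle of nonlinear semigroup theory \cite{Ko,K67}. The Galerkin
construction, and the passage from weak to strong continuity in time, follow a
classical pattern \cite{KL,MB}. The use of an energy identity to strengthen weak
convergence is in the spirit of Ball's energy equation method \cite{Ball}. What
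we add is the observation that, when applied to the whole triple $U$, these ideas
reduce the theorem to the single computation in Lemma \ref{lemma:key}.

Our approximate solutions conserve mass and energy, so they also give the weak
solutions of \cite[Theorem 1.2]{ADM}, where $1<\gamma<3$ is assumed.

\begin{thm}[Global weak solutions]\label{th:2}
Let $\gamma>1$ and $(u_0,A_0,A_1)\in X$. Then \eqref{eq:ms} has a distributional
solution such that $(u,A,\dt A)$ is weakly continuous from $[0,\infty)$ to
$H^1\times H^1\times L^2$ and, for all $t\ge0$,
\begin{equation}\label{eq:bounds}
\|u(t)\|_{H^1\cap L^{2\gamma}}+\|\nabla A(t)\|_{L^2}+\|\dt A(t)\|_{L^2}\le C,
\qquad \|A(t)\|_{L^2}\le C(1+t).
\end{equation}
\end{thm}

Each of the two statements departs in one place from the wording of \cite{ADM}.

\begin{rem}
The alternative \eqref{eq:blowup} is the one established in \cite{ADM}, at the
end of the proof of Proposition 3.1. The display in \cite[Theorem 1.1]{ADM} has
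instead each of the three norms tending to infinity. That reading is proved
neither there nor here, and we take it to be a misprint for \eqref{eq:blowup}.
Indeed, let $u_0$ be radial and $A_0=A_1=0$. By uniqueness and rotation
invariance, $A(t)$ is a radial vector field. It is then both curl free and
divergence free, so $A\equiv0$. The literal reading would thus assert global
regularity for all radial solutions of
$i\dt u=-\frac12\Delta u+\phi u+|u|^{2(\gamma-1)}u$, including every energy
supercritical power. In the absence of the term $\phi u$, radial blow-up
solutions in three dimensions are constructed in the preprint \cite{BCGS}.
\end{rem}

\begin{rem}
In \cite[Theorem 1.2]{ADM} the norm $\|A(t)\|_{L^2}$ is said to be bounded on the
whole half-line. This fails in general. If $u_0=0$ and $A_0=0$, conservation of
mass gives $u\equiv0$, hence $\hat A(t,\xi)=|\xi|^{-1}\sin(t|\xi|)\hat A_1(\xi)$.
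By the Riemann--Lebesgue lemma, $\|A(t)\|_{L^2}\to\infty$ whenever
$|\xi|^{-1}\hat A_1\notin L^2$.
\end{rem}

Section \ref{sect:prel} sets up the equation and studies its linearization.
Theorem \ref{th:1} is deduced in Section \ref{sect:LWP}, and Theorem \ref{th:2}
in Section \ref{sect:global}.

\section{Notation and Preliminaries}\label{sect:prel}

All spaces are regarded as real vector spaces, and $\|\cdot\|_p$ is the norm of
$L^p(\R^3)$. With $\Lambda=(1-\Delta)^{1/2}$, the scalar product of $H^s$ is
$\RE\int\Lambda^sv\cdot\overline{\Lambda^sw}\,dx$. We use the interpolation
inequality between $H^s$ norms and the Sobolev embeddings
\[
H^{1/2}\subset L^3,\qquad L^{3/2}\subset H^{-1/2},\qquad H^1\subset L^6,\qquad
H^{7/4}\subset L^\infty.
\]
The kernel of $(-\Delta)^{-1}$ is $(4\pi|x|)^{-1}$, so Hardy's inequality
$\|v/|x|\|_2\le2\|\nabla v\|_2$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:hardy}
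\|(-\Delta)^{-1}(vw)\|_\infty\le\|\nabla v\|_2\|w\|_2 .
\end{equation}

The symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$, with no subscript, refer to the
Hilbert space
\[
Y=\{(u,A,B)\in L^2\times H^{1/2}\times H^{-1/2}:\ \diver A=\diver B=0\}.
\]
Put $f(z)=|z|^{2(\gamma-1)}z$ and $g(u)=(\phi-1)u+f(u)$. In terms of $U=(u,A,B)$,
with $B=\dt A$, problem \eqref{eq:ms} becomes
\begin{equation}\label{eq:ode}
\dt U=F(U):=LU+N(U),\qquad U(0)=U_0:=(u_0,A_0,A_1),
\end{equation}
where
\begin{align*}
LU&=\big(-i(1-\tfrac12\Delta)u,\ B,\ -\Lambda^2A\big),\\
N(U)&=\big(A\cdot\nabla u-\tfrac i2|A|^2u-ig(u),\ 0,\ A+\PP J(u,A)\big).
\end{align*}
The operator $L$ is an isomorphism from $X$ onto $Y$, and $\la LU,U\ra=0$. We
give $X$ the equivalent Hilbert norm $\|U\|_X=\|LU\|\ge\|U\|$ and write
$\BB_R=\{U\in X:\|U\|_X\le R\}$. Constants $C_R$ depend only on $R$ and $\gamma$.

\begin{lemma}[The linearized system]\label{lemma:key}
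The map $N:X\to Y$ is of class $C^1$. There are bounded symmetric operators
$S(U)$ on $Y$ such that, for $U\in\BB_R$ and $W\in X$,
\begin{gather}
\la F'(U)W,W\ra=\la S(U)W,W\ra,\qquad \|S(U)\|_{Y\to Y}\le C_R,\label{eq:key}\\
\|N'(U)W\|\le C_R\|W\|^{1/4}\|W\|_X^{3/4}.\label{eq:lower}
\end{gather}
If $U_n,U\in\BB_R$ and $U_n\to U$ in $Y$, then
\begin{equation}\label{eq:strong}
S(U_n)W\to S(U)W\quad\text{in $Y$, for every $W\in Y$.}
\end{equation}
\end{lemma}

\begin{proof}
Since $\gamma>1$, the function $f$ is $C^1$ on $\mathbb C=\R^2$, and $f'$ is
uniformly continuous on bounded sets. Together with \eqref{eq:hardy}, this shows
that $g:H^1\cap L^\infty\to L^2$ is $C^1$, with
\[
g'(u)w=(\phi-1)w+2u\,(-\Delta)^{-1}\RE(\bar uw)+f'(u)w,
\]
and that
\begin{equation}\label{eq:g}
g':H^1\cap L^\infty\to\mathcal L(L^2)\quad
\text{is continuous, and bounded on bounded sets.}
\end{equation}
The other terms of $N$ come from bounded multilinear maps from $X$ to $L^2$,
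because $u\in L^2\cap L^\infty$ and $A,\nabla u\in L^2\cap L^6$. Hence $N$ is
$C^1$.

Let $W=(w,a,b)\in X$. The derivative of $J$ in the direction $W$ is
\[
\IM(\bar w\nabla_Au+\bar u\nabla_Aw)-|u|^2a
=2\IM(\bar w\nabla_Au)-|u|^2a+\nabla\IM(\bar uw),
\]
and $\PP$ annihilates the last term. Therefore $N'(U)=K(U)+M(U)$, where
\begin{align*}
K(U)W&=\big(A\cdot\nabla w-\tfrac i2|A|^2w,\ 0,\ 0\big),\\
M(U)W&=\big(a\cdot\nabla_Au-ig'(u)w,\ 0,\
a+\PP[\,2\IM(\bar w\nabla_Au)-|u|^2a\,]\big).
\end{align*}
The first operator satisfies $\la K(U)W,W\ra=\frac12\int A\cdot\nabla|w|^2\,dx=0$
and
\[
\|K(U)W\|\le\|A\|_6\|\nabla w\|_3+\|A\|_6^2\|w\|_6
\le C_R\|w\|_{H^{3/2}}\le C_R\|w\|_2^{1/4}\|w\|_{H^2}^{3/4}.
\]
The second is bounded on $Y$, with norm at most $C_R$. This follows from
\eqref{eq:g}, from $\|u\|_\infty+\|\nabla_Au\|_6\le C_R$, and from
\begin{equation}\label{eq:holder}
\|a\cdot\nabla_Au\|_2\le\|a\|_3\|\nabla_Au\|_6,\qquad
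\|\bar w\nabla_Au\|_{3/2}\le\|w\|_2\|\nabla_Au\|_6 .
\end{equation}
We have proved \eqref{eq:lower}, and \eqref{eq:key} with
$S(U)=\frac12(M(U)+M(U)^*)$.

Now let $U_n\to U$ be as in the statement. By interpolation $u_n\to u$ in
$H^{7/4}\subset H^1\cap L^\infty$. So $d_n=|\nabla_{A_n}u_n-\nabla_Au|$ tends to
$0$ in $L^2$, and it is bounded in $L^6$. Consequently
\begin{equation}\label{eq:dn}
\|d_nv\|_2\to0\quad\text{for }v\in L^3,\qquad
\|d_nv\|_{3/2}\to0\quad\text{for }v\in L^2 ;
\end{equation}
this is clear for test functions $v$ and extends by density. For
$W=(w,a,b)$ and $\tilde W=(\tilde w,\tilde a,\tilde b)$ in $Y$, the field
$\Lambda^{-1}\tilde b\in H^{1/2}\subset L^3$ is divergence free. Using
\eqref{eq:g} we get
\[
|\la(M(U_n)-M(U))W,\tilde W\ra|\le
\int d_n\big(|a||\tilde w|+2|w||\Lambda^{-1}\tilde b|\big)\,dx
+o(1)\|W\|\|\tilde W\| .
\]
In each product $d_n$ multiplies one $L^2$ function and one $L^3$ function. If
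either of $W,\tilde W$ is fixed, \eqref{eq:dn} shows that the right side tends to
$0$ uniformly as the other ranges over the unit ball of $Y$. Thus both $M(U_n)$
and $M(U_n)^*$ converge strongly, which gives \eqref{eq:strong}.
\end{proof}

\begin{lemma}\label{lemma:diff}
For $U,V\in\BB_R$,
\begin{align}
|\la F(U)-F(V),U-V\ra|&\le C_R\|U-V\|^2,\label{eq:mono}\\
\|N(U)-N(V)\|&\le C_R\|U-V\|^{1/4}.\label{eq:hol}
\end{align}
If $U_n\in\BB_R$ and $U_n\to U$ in $Y$, then $U\in\BB_R$ and
$F(U_n)\rightharpoonup F(U)$ weakly in $Y$. If in addition
$\limsup\|F(U_n)\|\le\|F(U)\|$, then $U_n\to U$ in $X$.
\end{lemma}

\begin{proof}
For the two inequalities, take $W=U-V$ in \eqref{eq:key} and \eqref{eq:lower} and
integrate along the segment from $V$ to $U$. The sequence $U_n$ is bounded in the
Hilbert space $X$, so it converges to $U$ weakly in $X$. Hence $U\in\BB_R$ and
$LU_n\rightharpoonup LU$, while $N(U_n)\to N(U)$ by \eqref{eq:hol}. Under the
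additional assumption the weak convergence of $F(U_n)$ is strong, and so
$LU_n\to LU$ in $Y$.
\end{proof}

From now on $C_R$ is one fixed constant for which both lemmas hold.

\section{Local well-posedness}\label{sect:LWP}

Theorem \ref{th:1} is the union of two propositions. The first constructs the
solution and the second treats its dependence on the data. Note that the
solutions in Theorem \ref{th:1} are exactly the solutions of \eqref{eq:ode} that
are continuous in $X$; they are automatically $C^1$ in $Y$.

\begin{proposition}[Existence and uniqueness]\label{prop:ex}
For every $r>0$ there are $R,\tau>0$ such that, for each $U_0\in\BB_r$, problem
\eqref{eq:ode} has a solution $U\in C([-\tau,\tau];X)$ with values in $\BB_R$.
Solutions that are continuous in $X$ are unique, and the maximal solution
satisfies the blow-up alternative of Theorem \ref{th:1}.
\end{proposition}

\begin{proof}
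\emph{Step 1: uniqueness.} Call $U\in C(I;Y)$ a \emph{bounded solution} on an
interval $I$ if it takes values in some $\BB_R$ and
$U(t)-U(s)=\int_s^tF(U)\,dt'$ for $s,t\in I$. The integral exists in $Y$, since
$F(U)$ is bounded and weakly continuous by Lemma \ref{lemma:diff}. For two such
solutions, \eqref{eq:mono} and Gronwall's lemma give
\begin{equation}\label{eq:lip}
\|U(t)-V(t)\|\le e^{C_R|t-s|}\|U(s)-V(s)\| .
\end{equation}

\emph{Step 2: approximate solutions.} Let $P_\eps$ be the Fourier projection onto
$|\xi|\le1/\eps$. It is an orthogonal projection in $Y$, it commutes with $L$,
and $\|(1-P_\eps)U\|\le\eps\|U\|_X$. On $P_\eps Y$ the norms of $X$ and $Y$ are
equivalent, so $P_\eps F$ is a $C^1$ vector field there, Lipschitz on bounded
sets. The ordinary differential equation
\begin{equation}\label{eq:gal}
\dt U^\eps=P_\eps F(U^\eps),\qquad U^\eps(0)=P_\eps U_0\in\BB_r,
\end{equation}
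therefore has a $C^2$ solution in $P_\eps Y$, which continues as long as it stays
bounded. Set
\[
m=r+\sup_{\BB_r}\|N\|,\qquad R=3m+2,
\]
and choose $\tau>0$ with $e^{C_R\tau}\le2$ and $C_R(2m\tau)^{1/4}\le1$.

Consider a subinterval of $[-\tau,\tau]$ containing $0$ on which
$U^\eps\in\BB_R$. The function $W=\dt U^\eps$ solves
$\dt W=P_\eps F'(U^\eps)W$, so $\frac{d}{dt}\|W\|^2=2\la S(U^\eps)W,W\ra$ by
\eqref{eq:key}. Hence
\begin{equation}\label{eq:dtbound}
\|\dt U^\eps(t)\|\le e^{C_R|t|}\|F(P_\eps U_0)\|\le2m .
\end{equation}
In particular $\|U^\eps(t)-P_\eps U_0\|\le2m\tau$, and \eqref{eq:hol} yields
\[
\|U^\eps\|_X=\|\dt U^\eps-P_\eps N(U^\eps)\|\le2m+m+C_R(2m\tau)^{1/4}\le R-1 .
\]
By continuity, $U^\eps$ exists and stays in $\BB_R$ on all of $[-\tau,\tau]$.

\emph{Step 3: convergence.} For $0<\delta<\eps$,
\[
\frac12\frac d{dt}\|U^\delta-U^\eps\|^2
=\la F(U^\delta)-F(U^\eps),U^\delta-U^\eps\ra
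+\la F(U^\eps),(1-P_\eps)U^\delta\ra .
\]
The last term is at most $\eps R\sup_{\BB_R}\|F\|$ in absolute value. By
\eqref{eq:mono} and Gronwall's lemma, $U^\eps$ has a limit $U$ in
$C([-\tau,\tau];Y)$ as $\eps\to0$. By Lemma \ref{lemma:diff}, for each $t$ we
have $U(t)\in\BB_R$ and
$\dt U^\eps(t)=P_\eps F(U^\eps(t))\rightharpoonup F(U(t))$. Passing to the limit
in the integral form of \eqref{eq:gal} and in \eqref{eq:dtbound}, we find that
$U$ is a bounded solution with $U(0)=U_0$, and that
\begin{equation}\label{eq:Fbound}
\|F(U(t))\|\le e^{C_R|t|}\|F(U_0)\| .
\end{equation}

\emph{Step 4: continuity in time.} By \eqref{eq:Fbound} and the last assertion of
Lemma \ref{lemma:diff}, $U(t)\to U_0$ in $X$ as $t\to0$. Near any other time
$t_0$, Step 1 shows that $U(t_0+\cdot)$ coincides with the solution constructed
in the same way from the datum $U(t_0)$. So $U$ is continuous in $X$ at $t_0$ as
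well.

\emph{Step 5: the blow-up alternative.} By uniqueness the local solutions glue to
a maximal one. Suppose $T_{max}<\infty$. If $\|U(t)\|_X\le r$, then
$T_{max}-t\ge\tau(r)$, and this proves \eqref{eq:blowup}. Suppose moreover that
$\|u(t)\|_{H^2}$ stays bounded. The product rule gives
$\|uv\|_{H^1}\le C\|u\|_{H^2}\|v\|_{H^1}$, whence
$\|J\|_{H^1}\le C(1+\|A\|_{H^1})$. Now $(\dt^2+\Lambda^2)A=A+\PP J$, and the free
Klein--Gordon flow is isometric on $H^{3/2}\times H^{1/2}$. By Duhamel's formula,
$z=\|(A,\dt A)\|_{H^{3/2}\times H^{1/2}}$ satisfies
$z(t)\le z(0)+C\int_0^t(1+z)\,ds$. So $z$ is bounded too, contrary to
\eqref{eq:blowup}.
\end{proof}

The identity for $\|\dt U^\eps\|^2$ used in Step 2 remains true for the exact
solution, although $\dt U$ need not lie in $X$.

\begin{lemma}\label{lemma:identity}
Let $U\in C([0,\tau];X)$ solve \eqref{eq:ode}, and let $W=\dt U=F(U)$. Then
$\|W\|^2$ is $C^1$ and
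\begin{equation}\label{eq:identity}
\frac d{dt}\|W\|^2=2\la S(U)W,W\ra .
\end{equation}
\end{lemma}

\begin{proof}
The quotient $W_h(t)=h^{-1}(U(t+h)-U(t))$, $0\le t\le\tau-h$, does lie in $X$. By
\eqref{eq:key},
\[
\frac d{dt}\|W_h\|^2=\frac2h\la F(U+hW_h)-F(U),W_h\ra
=2\int_0^1\la S(U+\theta hW_h)W_h,W_h\ra\,d\theta .
\]
Integrate in time and let $h\downarrow0$. Since $W_h\to W$ uniformly in $Y$,
\eqref{eq:strong} and dominated convergence give the integrated form of
\eqref{eq:identity}. The right side of \eqref{eq:identity} is continuous in $t$,
again by \eqref{eq:strong}.
\end{proof}

\begin{proposition}[Continuous dependence]\label{prop:dep}
Let $U_n$ and $U$ be maximal solutions with $U_n(0)\to U(0)$ in $X$, and suppose
that $U$ exists on $[0,T]$. Then $U_n$ exists on $[0,T]$ for large $n$, and
$U_n\to U$ in $C([0,T];X)$.
\end{proposition}

\begin{proof}
Let $r=1+\max_{[0,T]}\|U\|_X$, and take $R,\tau$ from Proposition \ref{prop:ex}.
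It is enough to prove convergence on $[0,\tau]$, since the argument can then be
restarted at each multiple of $\tau$ in $[0,T]$. On $[0,\tau]$, the solutions $U$
and $U_n$ (for large $n$) take values in $\BB_R$, and $U_n\to U$ in
$C([0,\tau];Y)$ by \eqref{eq:lip}. Write
\[
W=F(U),\qquad W_n=F(U_n),\qquad D_n=W_n-W,\qquad S=S(U),\qquad S_n=S(U_n).
\]
For each $t$ we have $D_n\rightharpoonup0$ by Lemma \ref{lemma:diff}, and
$S_nW\to SW$ by \eqref{eq:strong}. Consider the scalar function
\[
e_n=\|W_n\|^2-\|W\|^2=\|D_n\|^2+2\la W,D_n\ra .
\]
Subtracting the identities \eqref{eq:identity} for $U_n$ and $U$, we obtain
\[
\tfrac12e_n'=\la S_nD_n,D_n\ra+2\la S_nW,D_n\ra+\la(S_n-S)W,W\ra
\le C_Re_n+\rho_n,
\]
where
\[
\rho_n=2\la S_nW-C_RW,D_n\ra+\la(S_n-S)W,W\ra .
\]
The functions $\rho_n$ are uniformly bounded and tend to $0$ at each $t$. Also
$e_n(0)\to0$, because $F:X\to Y$ is continuous. By Gronwall's lemma and dominated
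convergence,
\[
\sup_{[0,\tau]}e_n\le
e^{2C_R\tau}\Big(|e_n(0)|+2\int_0^\tau|\rho_n|\,dt\Big)\longrightarrow0 .
\]
Consequently, whenever $t_n\to t$ in $[0,\tau]$, we have
$\limsup\|F(U_n(t_n))\|\le\|F(U(t))\|$. Since $U_n(t_n)\to U(t)$ in $Y$, Lemma
\ref{lemma:diff} gives $U_n(t_n)\to U(t)$ in $X$. As $[0,\tau]$ is compact and
$U$ is continuous in $X$, this is uniform convergence.
\end{proof}

Theorem \ref{th:1} is proved.

\section{Global existence}\label{sect:global}

\begin{proof}[Proof of Theorem \ref{th:2}]
We return to \eqref{eq:gal} and drop the index $\eps$ for a moment. With
$G=-\frac12\Delta_Au+\phi u+f(u)$, the system reads $i\dt u=P_\eps G$,
$\Box A=P_\eps\PP J$. Define the energy
\[
E=\int\tfrac12|\nabla_Au|^2+\tfrac12|\dt A|^2+\tfrac12|\nabla A|^2
+\tfrac12\phi|u|^2+\tfrac1\gamma|u|^{2\gamma}\,dx .
\]
Since $u=P_\eps u$ and $A=P_\eps\PP A$,
\[
\frac d{dt}\|u\|_2^2=2\IM\int\bar u\,G\,dx=0,\qquad
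\frac{dE}{dt}=2\RE\int\overline{\dt u}\,G\,dx+\int\dt A\cdot(\Box A-J)\,dx=0 .
\]
The initial mass and energy are bounded uniformly in $\eps$, and
\[
\|\nabla u\|_2\le\|\nabla_Au\|_2+\|A\|_6\|u\|_3
\le\|\nabla_Au\|_2+C\|\nabla A\|_2\|u\|_2^{1/2}\|\nabla u\|_2^{1/2}.
\]
This gives the first bound in \eqref{eq:bounds} for $U^\eps$, uniformly in
$\eps$. The second follows by integrating $\dt A$. In particular $U^\eps$ exists
for all $t\ge0$.

By these bounds and \eqref{eq:hardy}, the terms $A\cdot\nabla u$ and $J$ are
bounded in $L^{3/2}$, the terms $|A|^2u$ and $\phi u$ in $L^2$, and $f(u)$ in
$L^{2\gamma/(2\gamma-1)}$. As $L^p\subset H^{-2}$ for $1\le p\le2$, all
components of $F(U^\eps)$ and of $\dt U^\eps$ are bounded in $H^{-2}$. The
Arzel\`a--Ascoli theorem provides a sequence $\eps\to0$ and a weakly continuous
$U=(u,A,B)$ such that $U^\eps(t)\rightharpoonup U(t)$ in
$H^1\times H^1\times L^2$ for every $t\ge0$. The limit inherits the bounds on
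$U^\eps$.

Fix $t$. By Rellich's theorem and interpolation, $A^\eps\to A$ in $L^3_{loc}$ and
$u^\eps\to u$ in $L^3_{loc}\cap L^{2\gamma-1}_{loc}$. Also
$|u^\eps|^2\rightharpoonup|u|^2$ in $L^{6/5}$, so $\phi^\eps\rightharpoonup\phi$
in $L^6$, because $(-\Delta)^{-1}:L^{6/5}\to L^6$ is bounded by Sobolev's
inequality and its dual. Each of the five terms listed above therefore converges
in distributions, and hence weakly in $H^{-2}$, to the same expression in
$(u,A)$. It follows that $P_\eps F(U^\eps(t))\rightharpoonup F(U(t))$ in
$H^{-2}$. Dominated convergence in the integral form of \eqref{eq:gal} gives
$U(t)=U_0+\int_0^tF(U)\,ds$ in $H^{-2}$. Thus $B=\dt A$, and $(u,A)$ solves
\eqref{eq:ms}.
\end{proof}

\end{document}
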